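\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmax}{arg\,max}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title[Stochastic Newton algorithm for locally private bandits]
{A minimax optimal stochastic Newton algorithm for locally private contextual bandits}
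\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a locally private contextual bandit, each user randomizes her context, her
action and her reward before the learner sees them. For linear rewards in
dimension $d$, horizon $T$ and privacy level $\eps$, the minimax regret was known
to lie between $d\sqrt{T}/\eps$ and $d^{3/2}\sqrt{T}/\eps$, and the upper bound
required exponential time. We close this gap for adaptive adversarial contexts:
up to logarithmic factors, the minimax regret is $\min\{T,d^{3/2}\sqrt{T}/\eps\}$.
It is attained by a truncated stochastic Newton algorithm which receives two
data-dependent bits per user and is updated in $O(d^2)$ operations. The algorithm
also handles generalized linear rewards, including logistic ones. The matching
lower bound needs only $4d^2$ actions per round.
\end{abstract}
\maketitle

\section{Introduction}\label{secintro}

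Contextual bandits are a standard model for personalized decisions, from online
recommendation to the choice of a medical treatment. Users arrive one at a time.
User $t$ brings a set $D_t\subset\dR^d$ of feature vectors, one for each available
action. She is assigned some $x_t\in D_t$ and obtains a reward $y_t$ such that
$$
\dE[\,y_t \mid x_t\,]=\mu(x_t^\top\theta),
$$
where the link function $\mu$ is known and $\theta$ is not. The performance over
$T$ rounds is measured by the regret with respect to the best actions. Since the
triple $(D_t,x_t,y_t)$ is personal information, it is natural to require that it
never leave the user's device, and that the learner only receive a randomized
message which is $\eps$-locally differentially private \cite{DJW}. Our goal is to
find the smallest regret compatible with this requirement, and to attain it by a
recursive algorithm.

Without privacy, the regret in the linear model is of order $d\sqrt{T}$ up to
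logarithms \cite{APS}. Under local privacy, Zheng et al.\ \cite{Zheng} added noise
to the least squares statistics and obtained a regret of order $T^{3/4}$. For
independent and identically distributed contexts, the rate $\sqrt{T}$ was reached
by Han et al.\ \cite{Han} under an eigenvalue condition, and by Li, Simchi-Levi
and Wang \cite{LSW} with a factor exponential in $d$. The two closest results are
as follows, where $\widetilde O$ hides logarithms.
\begin{itemize}
\item Chen and Rakhlin \cite{CR} proved the upper bound
$\widetilde O(d^{3/2}\sqrt{T}/\eps)$ for adversarial contexts, by a method which
takes exponential time. They also proved a lower bound of order $d\sqrt{T}/\eps$,
which left a gap of $\sqrt d$.
\item Chen, Li, Rakhlin and Simchi-Levi \cite{CLRS} gave a polynomial time
algorithm with regret $\widetilde O(d^{5/2}\sqrt{T}/\eps)$, for independent and
identically distributed contexts.
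\end{itemize}
Two questions remained. Which power of $d$ is the right one, and can it be reached
efficiently? We answer both for adversarial contexts. The right power is $3/2$, and
it is reached with $O(d^2)$ operations per update.

Our starting point is the stochastic Newton algorithm designed by Bercu, Godichon
and Portier \cite{BGP} for logistic regression. It maintains a matrix
$$
S_t=S_{t-1}+\alpha_t\Phi_t\Phi_t^\top ,
$$
where $\Phi_t$ is the regressor, and uses its inverse, updated by Riccati's
formula, as the step of a stochastic gradient recursion. The idea of \cite{BGP} is
to truncate the curvature weight $\alpha_t$. This provides a control of $S_t$ which
is valid before anything is known on the accuracy of the estimates. We keep this
structure, with two changes. The regressor $\Phi_t$ is replaced by a random vector
with covariance $S_{t-1}$, which does not depend on the user's data. The weight is
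truncated from above, in the metric of $S_{t-1}$, so that it can be encoded in the
bias of one random sign. A second sign encodes the residual. The recursion is then
private and it is, on average, a weighted Newton recursion on the true data.
Moreover, the conditional drift of $\log\det S_t$ pays for the regret of round $t$.

Several ingredients have antecedents. Dividing an observation by its norm in the
current metric is the information weighting of \cite{CLRS}. Similar weights appear
in corrupted bandits \cite{He}, and in the work of Zhou \cite{Zhou} on joint
privacy, where the server is trusted; see also \cite{Saha} for that model. Encoding
a vector by a random direction and a biased sign is due to Duchi, Jordan and
Wainwright \cite{DJW}. Optimistic actions built on online Newton estimates were
used without privacy in \cite{Jun}.

For the lower bound, the environment hides an action pointing toward the error of
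the current Bayes estimate among decoys drawn from the posterior distribution. The
user cannot recognize this action, and her message says very little about $\theta$
as long as the posterior is sub-Gaussian. We enforce this last property by a
decomposition of measures, in the spirit of those of Austin \cite{Austin} and Eldan
\cite{Eldan}.

Section \ref{secframe} sets out the protocol and the assumptions, Section
\ref{secalgo} defines the algorithm, and Section \ref{secmain} states the results.
The upper bound is proved in Section \ref{secupper} and the lower bound in Section
\ref{seclower}.

\section{Framework}\label{secframe}

Throughout, $d\geq2$, $0<\eps\leq1$, the horizon $T$ is known, and $\|\cdot\|$ is
the Euclidean norm. Round $t$ consists of three steps.
\begin{enumerate}
\item The environment chooses a finite nonempty set $D_t$. This choice may be
random, and may depend on $\theta$ and on all the previous rounds, including the
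previous broadcasts and messages.
\item Using the previous messages and its own randomness, the server broadcasts a
possibly randomized selection rule $\pi_t$ and a Markov kernel $Q_t$.
\item The user draws $x_t\in D_t$ according to $\pi_t(\cdot\mid D_t)$, observes
$y_t$, and sends a message $Z_t$ drawn from $Q_t(\cdot\mid D_t,x_t,y_t)$.
\end{enumerate}
An algorithm is \emph{$\eps$-locally private} if each kernel that it may broadcast
satisfies
\begin{equation}\label{LDP}
Q_t(E\mid D,x,y)\leq e^{\eps}\,Q_t(E\mid D',x',y')
\end{equation}
for all events $E$ and all inputs $(D,x,y)$ and $(D',x',y')$. Its regret is
$$
\cR_T=\sum_{t=1}^T\Bigl(\max_{x\in D_t}\mu(x^\top\theta)-\mu(x_t^\top\theta)\Bigr).
$$
Let $\cG_t$ be the $\sigma$-algebra generated by everything that precedes the
observation of $y_t$, including $D_t$ and $x_t$. We work under two assumptions.
\begin{itemize}
\item[\textbf{(A1)}] The parameter $\theta$ and the sets $D_t$ lie in the unit ball
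of $\dR^d$. The rewards lie in $[-1,1]$ and
$\dE[y_t\mid\cG_t]=\mu(x_t^\top\theta)$.
\item[\textbf{(A2)}] The link $\mu$ maps $[-1,1]$ into itself, and there are known
constants $0<\kappa_0\leq\kappa_1$ such that, for all $-1\leq z\leq z'\leq1$,
$$
\kappa_0(z'-z)\leq\mu(z')-\mu(z)\leq\kappa_1(z'-z).
$$
\end{itemize}
We denote $\kappa=\kappa_1/\kappa_0$. Assumption \textbf{(A2)} forces
$\kappa_0\leq1$. We extend $\mu$ to a continuous function on $\dR$, with slope
$\kappa_0$ on $[-2,-1]$ and on $[1,2]$, and constant outside $[-2,2]$. Then
$|\mu|\leq2$ and, for all $z\in\dR$ and $z_0\in[-1,1]$,
\begin{equation}\label{mono}
\sgn(z-z_0)\bigl(\mu(z)-\mu(z_0)\bigr)\geq\kappa_0\min\{|z-z_0|,1\}.
\end{equation}

\begin{rem}
The linear model is $\mu(z)=z$ on $[-1,1]$, with $\kappa=1$. The logistic model with
a parameter of norm at most $b$ is $\mu(z)=1/(1+e^{-bz})$, with
$\kappa=\cosh^2(b/2)$. Nothing is assumed on the eigenvalues of any design matrix.
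\end{rem}

\section{Private stochastic Newton algorithm}\label{secalgo}

Fix $0<\delta<1$ such that $T\geq4(d+\log(1/\delta))$, and set
\begin{equation}\label{param}
\beta=30\sqrt{d+\log(1/\delta)},\qquad \tau=\frac1{\sqrt T},\qquad
\rho=\frac{\tau}{\beta}.
\end{equation}
Note that $\tau\beta\leq15$ and $\rho d\leq1/2$. Let $\Gamma$ be the first
coordinate of a uniform point on the sphere of radius $\sqrt d$ in $\dR^d$, and let
\begin{equation}\label{defphi}
\varphi(z)=\rI_{\{z^2\geq1\}}-q_d
\qquad\text{where}\qquad
q_d=\frac{\dE\bigl[(d-\Gamma^2)\rI_{\{\Gamma^2\geq1\}}\bigr]}{d-1}.
\end{equation}
As $\Gamma^2\leq d$ and $\dE[\Gamma^2]=1$, we have $0\leq q_d\leq1$ and
$|\varphi|\leq1$.

The server maintains an estimate $\wh\theta_t$, a positive definite matrix $S_t$ and
a factor $P_t$ such that $P_tP_t^\top=S_t^{-1}$. It starts from $\wh\theta_0=0$ and
$S_0=P_0=I_d$. User $t$ receives $(\wh\theta_{t-1},P_{t-1})$ and plays
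\begin{equation}\label{action}
x_t\in\argmax_{x\in D_t}\Bigl\{x^\top\wh\theta_{t-1}+\beta\|P_{t-1}^\top x\|\Bigr\}.
\end{equation}
She computes the uncertainty of this action, its direction and its truncated weight,
\begin{equation}\label{weight}
s_t=\|P_{t-1}^\top x_t\|,\qquad w_t=\frac{P_{t-1}^\top x_t}{s_t},\qquad
\alpha_t=\min\{1,\beta s_t\},
\end{equation}
where $w_t$ is a fixed unit vector if $x_t=0$. After observing $y_t$, she draws an
independent vector $U_t$, uniform on the sphere of radius $\sqrt d$. She then draws
two conditionally independent signs $A_t,B_t\in\{-1,1\}$ with respective means
\begin{equation}\label{bits}
\frac{\eps}{18}\,\sgn(U_t^\top w_t)\bigl(y_t-\mu(x_t^\top\wh\theta_{t-1})\bigr)
\qquad\text{and}\qquad
\frac{\eps\kappa_0}{18}\,\alpha_t\,\varphi(U_t^\top w_t).
\end{equation}
Both means belong to $[-\eps/6,\eps/6]$. Her message is $Z_t=(U_t,A_t,B_t)$. With
$\Phi_t=(P_{t-1}^\top)^{-1}U_t$, the server performs the stochastic Newton step
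\begin{align}
S_t&=S_{t-1}+\rho B_t\Phi_t\Phi_t^\top,\label{updS}\\
\wh\theta_t&=\wh\theta_{t-1}+\tau A_tS_t^{-1}\Phi_t.\label{updtheta}
\end{align}
Since $\Phi_t^\top S_{t-1}^{-1}\Phi_t=d$ and $\rho d\leq1/2$, the matrix $S_t$
remains positive definite, even when $B_t=-1$. Riccati's formula reads
$$
S_t^{-1}=S_{t-1}^{-1}-\frac{\rho B_t}{1+\rho dB_t}\,P_{t-1}U_tU_t^\top P_{t-1}^\top .
$$
The algorithm is therefore carried out, without any matrix inversion, through
\begin{align*}
P_t&=P_{t-1}+\frac{(1+\rho dB_t)^{-1/2}-1}{d}\,(P_{t-1}U_t)U_t^\top,\\
\wh\theta_t&=\wh\theta_{t-1}+\frac{\tau A_t}{1+\rho dB_t}\,P_{t-1}U_t .
\end{align*}
The server needs $O(d^2)$ memory and $O(d^2)$ operations per round. The user needs
$O(d^2)$ operations per action in $D_t$.

\section{Main results}\label{secmain}

We begin with the privacy of the algorithm and the accuracy of its estimates.

\begin{thm}\label{T-CONF}
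Under \textbf{(A1)} and \textbf{(A2)}, the algorithm of Section \ref{secalgo} is
$\eps$-locally private. In addition, with probability at least $1-\delta$,
\begin{equation}\label{conf}
\max_{0\leq t\leq T}\,(\wh\theta_t-\theta)^\top S_t(\wh\theta_t-\theta)\leq\beta^2 .
\end{equation}
\end{thm}

\noindent
These confidence regions lead to the following bound on the regret.

\begin{thm}\label{T-UP}
Under \textbf{(A1)} and \textbf{(A2)}, with probability at least $1-3\delta$,
\begin{equation}\label{upper}
\cR_T\leq\frac{C\kappa\,d}{\eps}\,\sqrt{\bigl(d+\log(1/\delta)\bigr)T}\;\log(T/\delta),
\end{equation}
where $C$ is a numerical constant. One can take $C=65\,000$.
\end{thm}

\begin{proof}
Theorems \ref{T-CONF} and \ref{T-UP} are established in Section \ref{secupper}.
\end{proof}

\noindent
Our third result shows that no algorithm, whatever its running time, has a better
power of the dimension.

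\begin{thm}\label{T-LOW}
Let $\mu(z)=z$ and $T\geq1$. For every $\eps$-locally private algorithm, there are a
parameter $\theta$ and an environment satisfying \textbf{(A1)}, with at most $4d^2$
actions per round, such that
\begin{equation}\label{lower}
\dE[\cR_T]\geq\frac1{92}\min\left\{T,\;\frac{d^{3/2}\sqrt T}{\eps\sqrt{\log(8d^2)}}\right\}.
\end{equation}
\end{thm}

\begin{proof}
See Section \ref{seclower}.
\end{proof}

\noindent
Denote by $\cR^*(d,T,\eps)$ the infimum, over all $\eps$-locally private algorithms,
of the worst expected regret in the linear model under \textbf{(A1)}.

\begin{cor}\label{C-MINIMAX}
There are numerical constants $c_1,c_2>0$ such that, for all $d\geq2$, $T\geq2$ and
$0<\eps\leq1$,
$$
c_1\min\left\{T,\frac{d^{3/2}\sqrt T}{\eps\sqrt{\log d}}\right\}
\leq\cR^*(d,T,\eps)\leq
c_2\min\left\{T,\frac{d\sqrt{(d+\log T)\,T}\,\log T}{\eps}\right\}.
$$
\end{cor}

\begin{proof}
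The left inequality is Theorem \ref{T-LOW}. For the right one, we always have
$\cR_T\leq2T$, which suffices if $T<4(d+\log T)$. Otherwise, we apply Theorem
\ref{T-UP} with $\delta=1/T$. The exceptional event adds at most $6$ to the expected
regret.
\end{proof}

\begin{rem}
Without privacy, a sublinear regret can be guaranteed once $T$ exceeds $d^2$, up to
logarithms. By Corollary \ref{C-MINIMAX}, local privacy moves this threshold to
$d^3/\eps^2$. Its price is thus a factor $\sqrt d/\eps$ on the regret, which is
unbounded even for $\eps=1$.
\end{rem}

\begin{rem}
The environment of Theorem \ref{T-LOW} reacts to the earlier broadcasts and messages,
and the proof depends on it. For contexts fixed in advance, or independent and
identically distributed, Theorem \ref{T-UP} improves the polynomial time guarantee of
\cite{CLRS} from $d^{5/2}$ to $d^{3/2}$, but we do not determine the optimal power of
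$d$. We do not claim either that the logarithmic factors, or the dependence on
$\kappa$, are optimal.
\end{rem}

\section{Proofs of the upper bound results}\label{secupper}

\subsection{Two technical lemmas}

The first lemma explains the choice of $\varphi$. It removes the isotropic part of
the matrix $UU^\top$.

\begin{lem}\label{LemSphere}
Let $U$ be uniform on the sphere of radius $\sqrt d$ and let $w$ be a unit vector.
There are constants $g_d\geq1/\sqrt3$ and $1/60\leq h_d\leq1$, depending only on $d$,
such that
\begin{equation}\label{sphere1}
\dE\bigl[\sgn(U^\top w)\,U\bigr]=g_d\,w
\qquad\text{and}\qquad
\dE\bigl[\varphi(U^\top w)\,UU^\top\bigr]=h_d\,ww^\top .
\end{equation}
Moreover,
\begin{equation}\label{sphere2}
\dE\Bigl[(2\Gamma^2+1)^2\exp\bigl((2\Gamma^2+1)/8\bigr)\Bigr]\leq92 .
\end{equation}
\end{lem}

\begin{proof}
We may take $\Gamma=U^\top w$. By invariance under the isometries which fix $w$,
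$$
\dE[U\mid\Gamma]=\Gamma w,\qquad
\dE[UU^\top\mid\Gamma]=\Gamma^2ww^\top+\frac{d-\Gamma^2}{d-1}\,(I_d-ww^\top).
$$
Definition \eqref{defphi} gives $\dE[\varphi(\Gamma)(d-\Gamma^2)]=0$. Hence
\eqref{sphere1} holds with $g_d=\dE|\Gamma|$ and
$h_d=\dE[\varphi(\Gamma)\Gamma^2]\leq1$. Furthermore,
$$
h_d=d\,\dE[\varphi(\Gamma)]=\frac{d}{d-1}\,\dE\bigl[(\Gamma^2-1)_+\bigr]
\geq\frac12\,\dE\bigl|\Gamma^2-1\bigr| .
$$
The even moments of $\Gamma$ are
$$
\dE[\Gamma^{2k}]=\frac{d^k\,(2k-1)!!}{d(d+2)\cdots(d+2k-2)},
$$
so they are bounded by those of a standard Gaussian variable. H\"older's inequality
gives $\dE|Y|\geq\dE[Y^2]^{3/2}\,\dE[Y^4]^{-1/2}$ for any bounded nonzero $Y$. With
$Y=\Gamma$, we find $g_d\geq1/\sqrt3$. With $Y=\Gamma^2-1$, we have
$\dE[Y^2]=2(d-1)/(d+2)\geq1/2$ and $\dE[Y^4]\leq\dE[\Gamma^8]+1\leq106$, whence
$h_d\geq1/60$. Finally, the function in \eqref{sphere2} is a power series in
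$\Gamma^2$ with nonnegative coefficients. Its expectation is at most the Gaussian
one, which equals $57\sqrt2\,e^{1/8}\leq92$.
\end{proof}

\noindent
The second lemma gives the average effect of a message. Let
$\eta=\eps\kappa_0h_d/18\leq1$.

\begin{lem}\label{LemMean}
For all $1\leq t\leq T$,
\begin{align}
\dE[A_tU_t\mid\cG_t]
&=-\frac{\eps g_d}{18}\bigl(\mu(x_t^\top\wh\theta_{t-1})-\mu(x_t^\top\theta)\bigr)w_t,
\label{meanA}\\
\dE[B_tU_tU_t^\top\mid\cG_t]&=\eta\,\alpha_t\,w_tw_t^\top,\label{meanB}\\
d\,\dE[B_t\mid\cG_t]&=\eta\,\alpha_t .\label{meanB2}
\end{align}
\end{lem}

\begin{proof}
The variables $w_t$ and $\alpha_t$ are $\cG_t$-measurable, while $U_t$ is independent
of $(\cG_t,y_t)$. The first two identities thus follow from \eqref{bits},
\eqref{sphere1} and \textbf{(A1)}. The third one is the trace of the second.
\end{proof}

\subsection{Proof of Theorem \ref{T-CONF}}

The distribution of $U_t$ does not depend on the user's data. Given $U_t$, the two
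signs are independent, with means in $[-\eps/6,\eps/6]$ for every input. The ratio of
the densities of $Z_t$ under two inputs is therefore at most
$$
\Bigl(\frac{1+\eps/6}{1-\eps/6}\Bigr)^2\leq\exp\Bigl(\frac{2\eps/3}{1-\eps/6}\Bigr)
\leq e^{\eps},
$$
which proves \eqref{LDP}.

We turn to \eqref{conf}. Denote
$$
V_t=(\wh\theta_t-\theta)^\top S_t(\wh\theta_t-\theta)
\qquad\text{and}\qquad
\xi_t=P_{t-1}^{-1}(\wh\theta_{t-1}-\theta).
$$
Then $V_0\leq1$, $\|\xi_t\|^2=V_{t-1}$ and
$\Phi_t^\top(\wh\theta_{t-1}-\theta)=U_t^\top\xi_t$. As
$\Phi_t^\top S_t^{-1}\Phi_t=d/(1+\rho dB_t)\leq2d$, equations \eqref{updS} and
\eqref{updtheta} yield
\begin{equation}\label{recV}
V_t\leq V_{t-1}+X_t+2d\tau^2
\qquad\text{where}\qquad
X_t=\rho B_t(U_t^\top\xi_t)^2+2\tau A_t\,U_t^\top\xi_t .
\end{equation}
Let $N$ be the first time at which $V_t>\beta^2$, with $N=\infty$ if there is none.
The event $\{t\leq N\}$ belongs to $\cG_t$, and $\|\xi_t\|\leq\beta$ on this event.

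We claim that $\dE[X_t\mid\cG_t]\leq0$ on $\{t\leq N\}$. Put $r_t=w_t^\top\xi_t$, so
that $|r_t|\leq\beta$ and $x_t^\top(\wh\theta_{t-1}-\theta)=s_tr_t$. By \eqref{mono}
and the truncation \eqref{weight},
$$
r_t\bigl(\mu(x_t^\top\wh\theta_{t-1})-\mu(x_t^\top\theta)\bigr)
\geq\kappa_0|r_t|\min\{s_t|r_t|,1\}\geq\frac{\kappa_0}{\beta}\,\alpha_tr_t^2 .
$$
Since $\tau/\beta=\rho$, Lemma \ref{LemMean} gives
$$
\dE[X_t\mid\cG_t]\leq\frac{\rho\eps\kappa_0}{18}\,(h_d-2g_d)\,\alpha_tr_t^2\leq0,
$$
because $h_d\leq1\leq2g_d$. This proves the claim.

Next, let $\Gamma_t$ be the coordinate of $U_t$ along $\xi_t$, or along a fixed
direction if $\xi_t=0$. Given $\cG_t$, it is distributed as $\Gamma$. On
$\{t\leq N\}$, we have
$$
|X_t|\leq\tau\beta\bigl(\Gamma_t^2+2|\Gamma_t|\bigr)\leq\tau\beta\bigl(2\Gamma_t^2+1\bigr).
$$
Take $\lambda=1/200$, so that $\lambda\tau\beta\leq1/8$. The inequality
$e^z\leq1+z+z^2e^{|z|}/2$, the claim and \eqref{sphere2} show that, on $\{t\leq N\}$,
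$$
\dE\bigl[e^{\lambda X_t}\mid\cG_t\bigr]\leq1+46\lambda^2\tau^2\beta^2 .
$$
By successive conditioning and $T\tau^2=1$, it follows that
$$
\dE\Bigl[\exp\Bigl(\lambda\sum_{t=1}^{N\wedge T}X_t\Bigr)\Bigr]
\leq\exp(46\lambda^2\beta^2).
$$
If $N\leq T$, then \eqref{recV} implies that
$\sum_{t\leq N}X_t\geq\beta^2-1-2d\geq\beta^2/2$. By Markov's inequality,
$$
\dP(N\leq T)\leq\exp\Bigl(46\lambda^2\beta^2-\frac{\lambda\beta^2}2\Bigr)
\leq\exp\Bigl(-\frac{\beta^2}{900}\Bigr)\leq\delta ,
$$
and Theorem \ref{T-CONF} is proved. \qed

\subsection{Proof of Theorem \ref{T-UP}}

Suppose that \eqref{conf} holds. Then
$|x^\top(\wh\theta_{t-1}-\theta)|\leq\beta\|P_{t-1}^\top x\|$ for all $x$. By
\eqref{action}, every $x\in D_t$ satisfies
$$
x^\top\theta\leq x_t^\top\wh\theta_{t-1}+\beta s_t\leq x_t^\top\theta+2\beta s_t .
$$
We also have $x^\top\theta-x_t^\top\theta\leq2$. Therefore, by \textbf{(A2)},
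\begin{equation}\label{regalpha}
\cR_T\leq2\kappa_1\sum_{t=1}^T\alpha_t .
\end{equation}
We shall control this sum by bounding $\log\det S_T$ from both sides.

For the bound from below, \eqref{updS} gives $\det S_t=(1+\rho dB_t)\det S_{t-1}$. As
$\log(1+z)\geq z-z^2$ for $|z|\leq1/2$,
$$
\log\det S_T\geq\rho d\sum_{t=1}^TB_t-\frac{d^2}{\beta^2}.
$$
By \eqref{meanB2} and the Azuma--Hoeffding inequality, with probability at least
$1-\delta$,
$$
\rho d\sum_{t=1}^TB_t\geq\rho\eta\sum_{t=1}^T\alpha_t-\rho d\sqrt{2T\log(1/\delta)}.
$$
In view of \eqref{param}, the last term is at most $d/20$ and
$d^2/\beta^2\leq d/900$. On this event,
\begin{equation}\label{detlow}
\log\det S_T\geq\rho\eta\sum_{t=1}^T\alpha_t-\frac d{10}.
\end{equation}

For the bound from above, \eqref{meanB} shows that
$\dE[S_t-S_{t-1}\mid\cG_t]$ vanishes if $x_t=0$, and equals
$\rho\eta\,\alpha_ts_t^{-2}\,x_tx_t^\top$ otherwise. We have
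$\rho\eta\alpha_t\leq\tau s_t$ and $s_t\geq\|x_t\|/\sqrt{\tr S_{t-1}}$. Since
$\|x_t\|\leq1$, we obtain
$$
\dE[\tr S_t\mid\cG_t]\leq\tr S_{t-1}+\tau\sqrt{\tr S_{t-1}} .
$$
Jensen's inequality then gives
$\sqrt{\dE[\tr S_t]}\leq\sqrt{\dE[\tr S_{t-1}]}+\tau/2$. Consequently,
$$
\dE[\tr S_T]\leq\bigl(\sqrt d+\sqrt T/2\bigr)^2\leq T .
$$
With probability at least $1-\delta$, we thus have $\tr S_T\leq T/\delta$ and
\begin{equation}\label{detup}
\log\det S_T\leq d\log\Bigl(\frac{\tr S_T}{d}\Bigr)\leq d\log(T/\delta)-d\log2 .
\end{equation}

The inequalities \eqref{regalpha}, \eqref{detlow} and \eqref{detup} hold together with
probability at least $1-3\delta$. As $\eta\geq\eps\kappa_0/1080$, they lead to
$$
\cR_T\leq\frac{2\kappa_1d\log(T/\delta)}{\rho\eta}
\leq\frac{2160\,\kappa\,d\,\beta\sqrt T\,\log(T/\delta)}{\eps},
$$
which implies \eqref{upper}. \qed

\section{Proof of the lower bound result}\label{seclower}

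For a distribution $\nu$ on the cube $\{-1,1\}^d$, let $m(\nu)\in\dR^d$ be its mean.
Let $\nu_0$ be the uniform distribution and let $\KL$ be the Kullback--Leibler
divergence. We use the potential
$$
\Psi(\nu)=\KL(\nu\,\|\,\nu_0)-\frac14\|m(\nu)\|^2 .
$$
Recall the Gibbs variational formula
\begin{equation}\label{gibbs}
\log\int e^{f}\,d\nu=\sup_{\nu'}\Bigl\{\int f\,d\nu'-\KL(\nu'\,\|\,\nu)\Bigr\}.
\end{equation}
Applied to $\nu_0$ and to $f(\sigma)=m(\nu)^\top\sigma$, together with
$\log\cosh z\leq z^2/2$, it gives $\KL(\nu\,\|\,\nu_0)\geq\|m(\nu)\|^2/2$. Hence
\begin{equation}\label{psilow}
\Psi(\nu)\geq\frac14\|m(\nu)\|^2 .
\end{equation}
Moreover, if $\nu'$ is a random distribution with expectation $\nu$, expanding the
divergence and the square gives
\begin{equation}\label{psimix}
\dE[\Psi(\nu')]-\Psi(\nu)
=\dE\Bigl[\KL(\nu'\,\|\,\nu)-\frac14\|m(\nu')-m(\nu)\|^2\Bigr].
\end{equation}

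\subsection{Three technical lemmas}

We say that $\nu$ is \emph{regular} if, for $\sigma$ with distribution $\nu$ and for
all $u\in\dR^d$,
\begin{equation}\label{subg}
\log\dE\bigl[\exp\bigl(u^\top(\sigma-m(\nu))\bigr)\bigr]\leq\|u\|^2 .
\end{equation}
A posterior distribution need not be regular. Our first lemma restores this property
without increasing the potential.

\begin{lem}\label{LemDec}
Every distribution $\nu$ on the cube is a finite mixture $\nu=\sum_kp_k\nu^k$ of
regular distributions such that $\sum_kp_k\Psi(\nu^k)\leq\Psi(\nu)$.
\end{lem}

\begin{proof}
The function $\Psi$ is continuous on a simplex of finite dimension, so the convex hull
of its graph is compact. Therefore $\sum_kp_k\Psi(\nu^k)$ attains its minimum among
all finite representations $\nu=\sum_kp_k\nu^k$, and this minimum is at most
$\Psi(\nu)$. Take a minimizer with positive weights, and let $\bar\nu$ be one of its
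components. We claim that, for every $\nu'$,
\begin{equation}\label{transport}
\|m(\nu')-m(\bar\nu)\|^2\leq4\,\KL(\nu'\,\|\,\bar\nu).
\end{equation}
Suppose that some $\nu'$ violates \eqref{transport}. Its support is then contained in
that of $\bar\nu$, so $\nu''=(\bar\nu-s\nu')/(1-s)$ is a probability distribution for
small $s>0$. Both $\KL(\nu''\,\|\,\bar\nu)$ and $\|m(\nu'')-m(\bar\nu)\|^2$ are
$O(s^2)$. By \eqref{psimix},
$$
s\Psi(\nu')+(1-s)\Psi(\nu'')-\Psi(\bar\nu)
=s\Bigl(\KL(\nu'\,\|\,\bar\nu)-\frac14\|m(\nu')-m(\bar\nu)\|^2\Bigr)+O(s^2).
$$
This is negative for small $s$, which contradicts minimality and proves
\eqref{transport}. By \eqref{gibbs} and \eqref{transport}, the left side of
\eqref{subg} for $\bar\nu$ is at most $\sup_{r\geq0}(\|u\|r-r^2/4)=\|u\|^2$.
\end{proof}

\noindent
By Carath\'eodory's theorem, $2^d+1$ components suffice. We fix a minimizer which is
a measurable function of $\nu$, as provided by the measurable maximum theorem.

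Given a distribution $\nu$ and a variable $\sigma$ drawn from it, a \emph{planted
list} of length $K$ is built as follows. Draw an independent index $J$, uniform on
$\{1,\ldots,K\}$. Set $\sigma^J=\sigma$, and draw the other entries $\sigma^j$
independently from $\nu$. Then $\sigma^1,\ldots,\sigma^K$ are independent with
distribution $\nu$, and $J$ is independent of the list. The next lemma, based on
Hoeffding's projection \cite{Hoeffding}, says that a bounded function of the list
hardly depends on $\sigma$.

\begin{lem}\label{LemProj}
Let $H$ be a function of a planted list, with values in the unit ball of a Euclidean
space. Then
$$
\dE\Bigl[\bigl\|\dE[H\mid\sigma]-\dE[H]\bigr\|^2\Bigr]\leq\frac1K .
$$
\end{lem}

\begin{proof}
Let $H_j(z)=\dE[H\mid\sigma^j=z]-\dE[H]$. The variables $H_j(\sigma^j)$ are the
projections of $H$ on mutually orthogonal subspaces of $L^2$. Hence
$\sum_j\dE[\|H_j(\sigma^j)\|^2]\leq1$. On the other hand,
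$\dE[H\mid\sigma]-\dE[H]=K^{-1}\sum_jH_j(\sigma)$, and the result follows from the
convexity of the squared norm.
\end{proof}

\noindent
The last lemma is a form of the contraction inequality of \cite{DJW}.

\begin{lem}\label{LemContr}
Let $\sigma$ and $Y$ take finitely many values, and let $Z$ be obtained from $Y$ by a
kernel $Q$ satisfying \eqref{LDP}. Then their mutual information satisfies
$$
I(\sigma;Z)\leq3\eps^2\sup_{|f|\leq1}\Var\bigl(\dE[f(Y)\mid\sigma]\bigr).
$$
\end{lem}

\begin{proof}
Let $\bar Q$ be the distribution of $Z$. By \eqref{LDP}, the kernel $Q(\cdot\mid Y)$
has a density $q(\cdot,Y)$ with respect to $\bar Q$, with values in
$[e^{-\eps},e^{\eps}]$. Bounding the Kullback--Leibler divergence by the $\chi^2$
divergence, we get
$$
I(\sigma;Z)\leq\int\Var\bigl(\dE[q(z,Y)\mid\sigma]\bigr)\,\bar Q(dz).
$$
It remains to use $(q-1)^2\leq(e^\eps-1)^2\leq3\eps^2$.
\end{proof}

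\subsection{Proof of Theorem \ref{T-LOW}}

Fix an $\eps$-locally private algorithm and set
\begin{equation}\label{paramlow}
K=4d^2,\qquad\Lambda=\log(2K),\qquad
p=\min\Bigl\{1,\frac{d^{3/2}}{23\,\eps\sqrt{T\Lambda}}\Bigr\}.
\end{equation}
Let $\sigma$ be uniform on the cube and let $\theta=\sigma/\sqrt d$. The reward of an
action $x$ takes the values $\pm1$, with mean $x^\top\theta$.

\medskip\noindent\emph{The environment.}
The environment draws an auxiliary label $W_t$ in each round. Let $\cH_t$ be generated
by the broadcasts, the messages and the labels of the first $t$ rounds. Let $\nu_t^-$
be the distribution of $\sigma$ given $\cH_{t-1}$, so that $\nu_1^-=\nu_0$. The
environment obtains it from Bayes' formula. In round $t$, it decomposes
$\nu_t^-=\sum_kp_k\nu^k$ by Lemma \ref{LemDec} and draws $W_t$ according to
$$
\dP(W_t=k\mid\cH_{t-1},\sigma)=\frac{p_k\,\nu^k(\sigma)}{\nu_t^-(\sigma)}.
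$$
Given $\cH_{t-1}$, the label equals $k$ with probability $p_k$. Given $\cH_{t-1}$ and
$W_t$, the distribution of $\sigma$ is the regular distribution $\nu_t=\nu^{W_t}$. By
Lemma \ref{LemDec},
\begin{equation}\label{steplabel}
\dE[\Psi(\nu_t)]\leq\dE[\Psi(\nu_t^-)].
\end{equation}
Denote $m_t=m(\nu_t)$. The environment then tosses an independent coin. With
probability $1-p$, it offers $D_t=\{0\}$. With probability $p$, the round is called
active. The environment builds a planted list $\sigma^1,\ldots,\sigma^K$ from $\nu_t$
and $\sigma$, and offers
$$
D_t=\{x^1,\ldots,x^K\}\qquad\text{where}\qquad x^j=\frac{\sigma^j-m_t}{2\sqrt d}.
$$
All these vectors lie in the unit ball. For each value of $\sigma$, this defines an
environment allowed in Section \ref{secframe}.

The broadcast of round $t$ is a function of the earlier messages and of the server's
own randomness. Given $\cH_{t-1}$ and $W_t$, it is therefore independent of $\sigma$
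and of the draws which define $D_t$. We write $\dE_t$, $\Var_t$ and $I_t$ for
expectation, variance and mutual information given $\cH_{t-1}$, $W_t$ and this
broadcast. Under this conditioning, $\sigma$ still has distribution $\nu_t$.

\medskip\noindent\emph{The information in one message.}
Let $f$ be a function of $(D_t,x_t,y_t)$ with $|f|\leq1$. For an active round, define
two functions of the list,
\begin{align*}
F&=\sum_{x\in D_t}\pi_t(x\mid D_t)\,\frac{f(D_t,x,1)+f(D_t,x,-1)}2,\\
H&=\sum_{x\in D_t}\pi_t(x\mid D_t)\,\frac{f(D_t,x,1)-f(D_t,x,-1)}2\,x .
\end{align*}
They satisfy $|F|\leq1$ and $\|H\|\leq1$. In the rest of this step, expectations of
$F$ and $H$ refer to an active round, and $\bar H=\dE_t[H]$. An inactive round
contributes to $\dE_t[f\mid\sigma]$ a term which does not depend on $\sigma$. Hence,
up to an additive constant,
\begin{equation}\label{decf}
\dE_t[f\mid\sigma]
=p\Bigl(\dE_t[F\mid\sigma]+\bigl(\dE_t[H\mid\sigma]-\bar H\bigr)^\top\theta
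+\bar H^\top\theta\Bigr).
\end{equation}
By Lemma \ref{LemProj} and $\|\theta\|=1$, each of the first two terms in the
parentheses has standard deviation at most $K^{-1/2}=1/(2d)$.

For the third term, let $u$ be a unit vector. We have
$|u^\top H|\leq\max_j|u^\top x^j|$. Since $\nu_t$ is regular, Jensen's inequality and
\eqref{subg} give, for all $\lambda>0$,
$$
\dE_t\Bigl[\max_{j\leq K}\bigl|u^\top(\sigma^j-m_t)\bigr|\Bigr]
\leq\frac{\log(2K)+\lambda^2}{\lambda}.
$$
The choice $\lambda=\sqrt\Lambda$ shows that $\|\bar H\|\leq\sqrt{\Lambda/d}$. A second
order expansion of \eqref{subg} also gives $\Var_t(u^\top\sigma)\leq2$. Therefore
$$
\Var_t(\bar H^\top\theta)\leq\frac{2\|\bar H\|^2}{d}\leq\frac{2\Lambda}{d^2}.
$$
As $\Lambda\geq2$, we deduce from \eqref{decf} that
$$
\Var_t\bigl(\dE_t[f\mid\sigma]\bigr)\leq\frac{p^2\bigl(1+\sqrt{2\Lambda}\bigr)^2}{d^2}
\leq\frac{9p^2\Lambda}{2d^2}.
$$
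Lemma \ref{LemContr}, applied to $Y=(D_t,x_t,y_t)$, then yields
\begin{equation}\label{info}
I_t(\sigma;Z_t)\leq\frac{16\,\eps^2p^2\Lambda}{d^2}.
\end{equation}

\medskip\noindent\emph{The posterior mean remains small.}
We have $\dE_t[\nu_{t+1}^-]=\nu_t$ and
$\dE_t[\KL(\nu_{t+1}^-\,\|\,\nu_t)]=I_t(\sigma;Z_t)$. By \eqref{psimix} and
\eqref{info},
$$
\dE[\Psi(\nu_{t+1}^-)]\leq\dE[\Psi(\nu_t)]+\frac{16\,\eps^2p^2\Lambda}{d^2}.
$$
We combine this inequality with \eqref{steplabel} and $\Psi(\nu_0)=0$. Using
\eqref{psilow} and \eqref{paramlow}, we find that, for all $t\leq T$,
\begin{equation}\label{smallmean}
\dE\bigl[\|m_t\|^2\bigr]\leq4\,\dE[\Psi(\nu_t)]
\leq\frac{64\,T\eps^2p^2\Lambda}{d^2}\leq\frac d8 .
\end{equation}

\medskip\noindent\emph{The regret.}
Consider an active round, and let $i$ be the smallest index such that $x_t=x^i$. The
user chooses $x_t$ from $D_t$ and the broadcast alone. Thus the planted index $J$ is
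uniform and independent of the list and of $i$. With
$\bar\sigma=K^{-1}\sum_j\sigma^j$, the conditional expected regret of the round is at
least
$$
\dE_t\bigl[(x^J-x^i)^\top\theta\bigr]
=\frac{\dE_t\bigl[(\sigma^J-\sigma^i)^\top\sigma^J\bigr]}{2d}
=\frac{d-\dE_t\bigl[(\sigma^i)^\top\bar\sigma\bigr]}{2d}
\geq\frac12\Bigl(1-\frac{\dE_t\|\bar\sigma\|}{\sqrt d}\Bigr).
$$
Now $\dE_t[\|\bar\sigma\|^2]\leq\|m_t\|^2+d/K$, and $K\geq16$. By \eqref{smallmean}, we
have $\dE[\|\bar\sigma\|^2]\leq d/4$. An active round therefore costs at least $1/4$ in
expectation, and an inactive one costs nothing. Consequently,
$$
\dE[\cR_T]\geq\frac{pT}4
\geq\frac1{92}\min\Bigl\{T,\frac{d^{3/2}\sqrt T}{\eps\sqrt\Lambda}\Bigr\}.
$$
The left side is an average over $\sigma$, so the same bound holds for at least one
value of $\sigma$. This proves Theorem \ref{T-LOW}. \qed

\end{document}
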